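\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\hat{\mathcal{X}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Universal Rate-Distortion-Perception Representations\\ Exist Exactly for Learnable Distortion Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, Qian, Chen and Khisti \cite{zqck} asked whether a lossy compression system can keep its encoder fixed and reach the whole distortion-perception tradeoff by changing only the decoder. We study this question for every source and every bounded distortion measure, in the strong form where the encoder does not know the perception measure. We prove that each source has one representation of rate $kR$ that matches every codec of rate $R$: it reproduces the codec's output distribution exactly, and its distortion is larger by at most the Rademacher complexity of the distortion measure on $k$ samples. This loss is optimal up to a factor of $20$. Hence the loss can be made arbitrarily small at a bounded rate factor if and only if the distortion measure is learnable. For VC dimension $v$, loss $\eps$ costs a rate factor $\Theta(v/\eps^2)$. We then determine when the encoder can also be independent of the source, and show that if any such encoder exists, Gaussian noise in a feature space is one. Under squared error, the forward process of a diffusion model at rate $\alpha R$ is within the sharp factor $1/(1-\alpha^{-1/2})$ of the optimal distortion at rate $R$, for all sources, dimensions and perception measures. No encoder achieves such a guarantee at a rate smaller by more than a constant factor.
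\end{abstract}

\section{Introduction}

A compressed file is written once and may be decoded many times, by users who want different things from it. Some want a small error and others want a realistic output. Blau \& Michaeli \cite{bm} described this conflict by adding to rate-distortion theory a constraint on the distribution of the reconstruction. Zhang et al.\ \cite{zqck} then asked how much is lost if one encoder must serve all such users. They proved that nothing is lost for a scalar Gaussian source, bounded the loss for general sources under mean squared error (MSE), and found it to be small in experiments.

These results rely on the orthogonality principle, so they do not say what happens under other distortion measures. Even under MSE, their general guarantee is a factor of two in distortion. There is also no agreement on the right perception measure, and a stored file may outlive the one for which it was optimized. One would therefore like a representation that is nearly optimal for all perception measures at once. When does such a representation exist, and how many extra bits does it need?

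Our answer comes from learning theory. Regard each source letter $x$ as a function $\Delta(x,\cdot)$ on the reconstruction alphabet, and let $\rho_k$ be the Rademacher complexity of this class on $k$ samples. Our main result, Theorem~\ref{thm:main}, says that the worst-case excess distortion of the best fixed encoder of rate $kR$, against all codecs of rate $R$, lies between $\rho_k/20$ and $\rho_k$. The rate factor needed for universality is thus a sample complexity. It does not depend on the block length, the rate or the memory of the source. The representation is itself a reconstruction with perfect perceptual quality, and a user decodes it by running the codec of their choice on it.

We also ask whether the encoder has to be adapted to the source. Under MSE it does not. Theorem~\ref{thm:mse} gives the exact worst-case guarantee of the Gaussian channel used in diffusion-based compression, and shows that its rate is within a factor $27/4$ of what any encoder needs. For general distortion measures, Theorem~\ref{thm:blind} shows that source-independent encoders exist precisely when the distortion is approximately an inner product of bounded features. As in \cite{zqck}, the sender and receiver share randomness. All proofs are in the appendix.

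\section{Related Works}

Coding theorems under constraints on the output distribution were proved in \cite{sly,tw}. Under MSE, the distortion-perception region of a fixed representation was described in \cite{zqck,fmm}, and the factor of two for perfect perceptual quality appears in \cite{bm,yan}. For Gaussian vectors the optimal rate allocation changes with the perception level \cite{qian}, and Wang et al.\ \cite{wsl} recently proved sharp bounds for one fixed allocation under the Wasserstein-2 measure. Classical guarantees for dithered quantization and successive refinement \cite{zf,lb} lose a constant number of bits per dimension, which says little when the rate per dimension is small. Other notions of universality let the encoder see the distortion measure \cite{mw}, or concern Gaussian sources under weighted MSE \cite{hop}.

Theis et al.\ \cite{diffc} compress data by sending its noisy version along a diffusion process. Wang, Bi and Zhang \cite{wbz} showed that this encoder attains the rate-distortion-perception function of a scalar Gaussian source, and left the high-dimensional analysis open. Dimension-free relations between Gaussian noise and rate-distortion functions appear in \cite{ab,liu}. Our Lemma~\ref{lem:immse} is a use of the I-MMSE formula \cite{gsv} that is familiar from pinning and stochastic localization \cite{rt,eldan,em}. What is new in Theorem~\ref{thm:mse} is the comparison for every output distribution, with its exact constant and its converse.

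The ideas closest to Theorem~\ref{thm:main} come from communication complexity. Kremer, Nisan and Ron \cite{knr} characterized one-way communication under product distributions by the VC dimension. Jain and Zhang \cite{jz} bounded it for correlated inputs by the VC dimension times one plus their mutual information. Sending samples in order to teach a function, as we do in the first step of our upper bound, is their idea. Recently Hu et al.\ \cite{hu} studied the communication needed by one feature map that serves each task in a class, also in connection with the VC dimension. Theorem~\ref{thm:main} concerns a different quantity, the loss against all codecs of a given rate with their output distributions preserved, and determines it up to absolute constants for all bounded real-valued distortions. The converse in Theorem~\ref{thm:blind} adapts the factorization-norm method of Linial and Shraibman \cite{ls}.

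\section{Rate-Distortion-Perception Representations}

Alphabets are standard Borel spaces, and information is measured in nats unless stated otherwise. Let $X\sim p_X$ be a source. A \emph{codec of rate $R$} is a channel $W=p_{\hat X|X}$ with $I(X;\hat X)\le R<\infty$. This covers every code with shared randomness whose expected length is at most $R$ nats. A \emph{representation} $Z$ is the output of a channel $p_{Z|X}$, and its rate is $I(X;Z)$. A \emph{decoder} produces $\hat X$ from $Z$ so that $X\leftrightarrow Z\leftrightarrow\hat X$ is a Markov chain. For a distribution $q$ of reconstructions, let
\begin{align*}
D(R,q)&=\text{the infimum of the expected distortion over codecs of rate $R$ with }\hat X\sim q,\\
D_Z(q)&=\text{the infimum of the expected distortion over decoders of $Z$ with }\hat X\sim q.
\end{align*}

\begin{definition}
A representation $Z$ is \emph{$(R,\eps)$-universal} if $D_Z(q)\le D(R,q)+\eps$ for every $q$.
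\end{definition}

A perception constraint $d(p_X,p_{\hat X})\le P$ restricts only the output distribution. Taking the infimum over the admissible $q$ shows that an $(R,\eps)$-universal representation comes within $\eps$ of the entire distortion-perception tradeoff at rate $R$, for every perception measure $d$ simultaneously.

\subsection{Gaussian Encoders}

We begin with squared error, where the encoder is explicit and the loss can be measured as a ratio. Let $X\in\R^m$ satisfy $\E\|X\|^2<\infty$, let $B$ be an independent standard Brownian motion, and put $Z_t=tX+B_t$ for $t>0$. Up to scaling and reversal of time, this is the forward process of a diffusion model.

\begin{theorem}\label{thm:mse}
Let the distortion be $\|x-\hat x\|^2$.
\begin{enumerate}
\item[(a)] If $\alpha>1$ and $I(X;Z_t)\ge\alpha R$, then for every distribution $q$,
\[
D_{Z_t}(q)\le\frac{D(R,q)}{1-\alpha^{-1/2}}.
\]
\item[(b)] For every $\alpha>1$, no smaller factor is valid for all dimensions, sources, $R$ and $q$.
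\item[(c)] Let $1<\beta<3$. Suppose that, in every dimension, every source has for every $R$ a representation $Z$ of rate at most $\alpha R$ with $D_Z(q)\le\beta D(R,q)$ for all $q$. Then
\[
\alpha\ge\frac{4\beta^3}{27(\beta-1)^2}.
\]
\end{enumerate}
\end{theorem}

By (a), the Gaussian encoder reaches the factor $\beta$ with $\alpha=\beta^2/(\beta-1)^2$. This is less than $27/4$ times the bound in (c), although (c) allows the encoder to be designed for the source and the rate. In particular, a rate factor of order $\eps^{-2}$ is necessary and sufficient for relative loss $\eps$. The decoder in (a) adds noise to $Z_t$ and then samples the output of the target codec from its posterior.

\subsection{Universal Representations}

Now let $\Delta:\cX\times\cY\to[0,1]$ be any measurable distortion measure. A source is a block $X=(X_1,\dots,X_n)\in\cX^n$ of any length and with any joint distribution. The distortion of a block is $\Delta_n(x,\hat x)=\frac1n\sum_{l}\Delta(x_l,\hat x_l)$.

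\begin{definition}
For an integer $k\ge1$, the \emph{price of universality} $\cE_\Delta(k)$ is the infimum of those $\eps\ge0$ such that every source has, for every $R$, an $(R,\eps)$-universal representation of rate at most $kR$. The \emph{Rademacher complexity} of $\Delta$ is
\[
\rho_k=\sup_{a_1,b_1,\dots,a_k,b_k\in\cY}\ \E\Big[\sup_{x\in\cX}\frac1k\sum_{i=1}^k\sigma_i\big(\Delta(x,a_i)-\Delta(x,b_i)\big)\Big],
\]
where the $\sigma_i$ are independent uniform signs.
\end{definition}

We write $W(Z)$ for the output of the channel $W$ when its input is $Z$.

\begin{theorem}[The price of universality]\label{thm:main}
For every $\Delta$ and $k$,
\[
\tfrac1{20}\,\rho_k\le\cE_\Delta(k)\le\rho_k.
\]
More precisely:
\begin{enumerate}
\item[(a)] For every source $X$ and every $R$ there is a representation $Z\in\cX^n$ with $p_Z=p_X$ and $I(X;Z)\le kR$ such that every codec $W$ of rate $R$ satisfies
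\[
\E\,\Delta_n(X,W(Z))\le\E\,\Delta_n(X,W(X))+\rho_k.
\]
\item[(b)] Suppose $\rho_{2k}>0$, and let $R=r\ln2$ for any integer $r\ge1$. There is a finitely supported source for which no representation of rate at most $kR$ is $(R,\rho_{2k}/10)$-universal.
\end{enumerate}
\end{theorem}

Since $p_Z=p_X$, the outputs $W(Z)$ and $W(X)$ have the same distribution. So part (a) says that one file can be transcoded into every format of rate $R$ with no change in perceptual quality. In the notation of \cite{zqck}, it gives $R(\Theta)\le kR$ for $\Theta=\{(D+\rho_k,P):R(D,P)<R\}$, whatever the perception measure.

The theorem turns universality into a question about the class $\mathcal F_\Delta=\{\Delta(x,\cdot):x\in\cX\}$. Points $y_1,\dots,y_m\in\cY$ are \emph{$\gamma$-shattered} if there are levels $\theta_i$ such that, for every sign pattern $\sigma$, some $x$ satisfies $\sigma_i(\Delta(x,y_i)-\theta_i)\ge\gamma$ for all $i$. The largest such $m$ is the fat-shattering dimension at scale $\gamma$. Its finiteness at all scales is the standard criterion for uniform convergence and agnostic learnability \cite{abch,blw}.

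\begin{corollary}[Universality is learnability]\label{cor:learn}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\cE_\Delta(k)\to0$ as $k\to\infty$.
\item[(ii)] For every $\eps>0$ there is $k$ such that every source with $n=1$ has a $(\ln2,\eps)$-universal representation of rate at most $k\ln2$.
\item[(iii)] $\rho_k\to0$ as $k\to\infty$.
\item[(iv)] $\mathcal F_\Delta$ has finite fat-shattering dimension at every scale $\gamma>0$.
\end{enumerate}
\end{corollary}

Part (b) of Theorem~\ref{thm:main} prescribes the output distribution, whereas a perception constraint in the sense of \cite{bm} always admits $p_X$ as well. This freedom changes the converse by at most a factor that depends only on $\Delta$.

\begin{proposition}\label{prop:div}
Suppose that $\cY=\cX$ has at least two letters and that $\Delta(x,\hat x)=0$ exactly when $x=\hat x$. There is $\theta>0$, depending only on $\Delta$, such that for all integers $k,r\ge1$ and $R=r\ln2$ some source has the following property. For every representation $Z$ of rate at most $kR$ there are a divergence $d$ and a pair $(D,P)$ such that a codec of rate $R$ achieves $(D,P)$ and no decoder of $Z$ achieves $(D+\theta\rho_{2k},P)$. The divergence takes values in $[0,\infty]$, is convex in its second argument, and satisfies $d(p,q)=0$ exactly when $p=q$.
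\end{proposition}

\subsection{Source-Independent Encoders}

The encoder of Theorem~\ref{thm:main} depends on $p_X$, while the process of Theorem~\ref{thm:mse} does not. We now determine when this dependence can be removed. Here the alphabets are finite, but no bound depends on their size.

\begin{definition}
A channel $p_{Z|X}$ on $\cX^n$ is \emph{$(R,k,\eps)$-blind} if, for every source distribution on $\cX^n$, its output has rate at most $kR$ and is $(R,\eps)$-universal. The decoders may depend on the source. The \emph{approximate factorization norm} $\gamma_\eta(\Delta)$ is the least $\Gamma$ for which there are Euclidean vectors with
\[
\|\phi(x)\|\le1,\qquad\|\psi(\hat x)\|\le\Gamma,\qquad|\Delta(x,\hat x)-\langle\phi(x),\psi(\hat x)\rangle|\le\eta\quad\text{for all }x,\hat x.
\]
\end{definition}

\begin{theorem}\label{thm:blind}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\phi$ attain $\gamma_\eta(\Delta)$, and let $N$ be standard Gaussian noise. For all $n$, $k$ and $R>0$, the channel
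$Z=\sqrt{2kR/n}\,\big(\phi(X_1),\dots,\phi(X_n)\big)+N$
is $(R,\,k,\,2\eta+\gamma_\eta(\Delta)/\sqrt k)$-blind.
\item[(b)] If some channel on $\cX$ is $(\ln2,k,\eps)$-blind with $\eps>0$, then $\gamma_{3\sqrt\eps}(\Delta)\le2\exp\big(\frac{k+1}{2\sqrt\eps}\big)$.
\end{enumerate}
\end{theorem}

Thus a family of distortion measures has blind encoders for every $\eps>0$, with $k$ depending only on $\eps$, if and only if $\gamma_\eta$ is bounded on the family for every $\eta>0$. In that case the encoders can always be taken to be Gaussian channels on a fixed feature space.

\subsection{Successive Refinement}

The preceding results fix $R$ and measure rate by mutual information. At a further cost of a factor of four and a lower-order term, one bitstream serves all rates.

\begin{corollary}\label{cor:sr}
Measure information in bits. For every $\Delta$, $k$ and source there is a one-shot layered code with shared randomness that has the following property. For every $R\ge1$, an initial segment of its layers has expected length at most
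\[
4kR+(\log_2R+2)\big(\log_2(2kR+1)+5\big)
\]
and, together with the shared randomness, is $(R,\rho_k)$-universal.
\end{corollary}

\section{Examples}

We use two standard bounds \cite{bbl}. The Rademacher average on $k$ points of $M$ functions with values in $[-1,1]$ is at most $\sqrt{2\ln M/k}$. That of a binary class of VC dimension $v$ is at most $C\sqrt{v/k}$, where $C$ is an absolute constant.

\textbf{Binary distortions.} If $\Delta$ takes values in $\{0,1\}$ and $\mathcal F_\Delta$ has VC dimension $v\ge2$, then
\[
\cE_\Delta(k)=\Theta\big(\min\{1,\sqrt{v/k}\}\big).
\]
For the lower bound, form $v'=\min\{\lfloor v/2\rfloor,k\}$ disjoint pairs from a shattered set, repeat each $\lfloor k/v'\rfloor$ times, and take $a_i=b_i$ in the remaining places. Khintchine's inequality gives $\rho_k\ge\frac12\sqrt{v'/k}$.

\textbf{All per-letter distortions at once.} Let $\cX$ be finite, and take $\cY=[0,1]^{\cX}$ and $\Delta(x,y)=y(x)$. Any other $[0,1]$-valued distortion measure $\Delta'$ embeds in this one through $\hat x\mapsto\Delta'(\cdot,\hat x)$. By Theorem~\ref{thm:main}(a), every source on $\cX^n$ has a single representation of rate $kR$ that is within $\sqrt{2\ln|\cX|/k}$ of optimal for all such distortion measures and all perception measures. By the previous example, the rate factor $\Theta(\eps^{-2}\ln|\cX|)$ is optimal for small $\eps$ and $|\cX|\ge4$.

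\textbf{Feature-space losses.} If $\Delta(x,\hat x)=\frac14\|\phi(x)-\phi(\hat x)\|^2$ with unit vectors $\phi(x)$, then $\Delta=\frac12-\frac12\langle\phi(x),\phi(\hat x)\rangle$ and $\gamma_0(\Delta)\le1$. Gaussian noise on the features has loss at most $k^{-1/2}$.

\textbf{Peak error.} Let $\Delta(x,\hat x)=\|x-\hat x\|_\infty$ on $[0,1]^m$ with $m\ge2$. Take $a_i=\frac12(\one+e_i)$ and $b_i=\frac12(\one-e_i)$. For $x\in\{0,1\}^m$ we have $\Delta(x,a_i)-\Delta(x,b_i)=\frac12-x_i$. Hence $\rho_k\ge\frac12$ for $k\le m$, and $\cE_\Delta(k)\ge\frac1{20}$ for $k\le m/2$. So a distortion measure can be a norm and still admit no dimension-free universality.

\textbf{An asymmetric loss.} On $\{1,\dots,M\}$, let $\Delta(x,\hat x)=\frac12\one\{\hat x<x\}+\one\{\hat x>x\}$. This is a sum of two threshold classes, so $\cE_\Delta(k)=O(k^{-1/2})$ uniformly in $M$. To bound $\gamma_\eta$ we follow \cite{fsss}. The matrix with entries $1/(\hat x-x)$ off the diagonal and zeros on it has operator norm at most $\pi$, by Hilbert's inequality. Pairing it with $\Delta$ gives $(\frac12-2\eta)S\le\pi M\gamma_\eta(\Delta)$, where $S=\sum_{\hat x>x}(\hat x-x)^{-1}\sim M\ln M$. Thus $\gamma_{1/8}(\Delta)\to\infty$. For this family universal representations exist, but they must be adapted to the source.

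\section{Discussion}

\textbf{Limitations.} The converses concern worst-case sources, and they choose the perception constraint after the encoder. They do not rule out a much smaller penalty for natural images or for one known perception measure. The encoder of Theorem~\ref{thm:main} comes from a minimax argument, and we make no claim about computation. Theorem~\ref{thm:mse} does not analyze the probability-flow decoder used in practice. Shared randomness is unlimited throughout.

\textbf{Open problems.} We have not closed the gap between parts (a) and (c) of Theorem~\ref{thm:mse}. We also do not know whether the exponential loss in Theorem~\ref{thm:blind}(b) is necessary.

\section{Conclusion}

A fixed encoder can replace all codecs of a given rate, at a bounded rate factor and arbitrarily small loss, exactly when the distortion measure is learnable. The rate factor is the corresponding sample complexity. The encoder can ignore the source exactly when the distortion measure is approximately an inner product of bounded features, and then Gaussian noise suffices. Under squared error this gives diffusion-based compression a sharp guarantee in every dimension and for every perception measure.

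\appendix
\section{Theoretical Results}

We repeatedly use the inequality $\sum_iI(V_i;Z)\le I(V_1,V_2,\dots;Z)$ for independent $V_i$. We also use the following minimax theorem \cite{fan}. Let $G$ be a compact convex subset of a Hausdorff topological vector space and let $\mathcal W$ be a convex set. If a real function $L(g,W)$ is convex and lower semicontinuous in $g$ and concave in $W$, then $\min_g\sup_WL=\sup_W\min_gL$.

\subsection{Gaussian Encoders}

The I-MMSE formula \cite{gsv} states that if $\Phi$ is a square-integrable random vector and $Z_s=s\Phi+B_s$, then $2I(\Phi;Z_t)=\int_0^t\E\|\Phi-\E[\Phi|Z_s]\|^2\,ds$.

\begin{lemma}\label{lem:immse}
Let $\Phi$ be a square-integrable function of $X$ with values in $\R^m$, let $\hat X$ be the output of a codec of rate $R$, and let $Z_s=s\Phi+B_s$ with $B$ independent of $(X,\hat X)$. Put
\[
\mu_s=\E[\Phi|Z_s],\quad\mu'_s=\E[\Phi|Z_s,\hat X],\quad a_s=\E\|\Phi-\mu'_s\|^2,\quad e_s=\E\|\mu'_s-\mu_s\|^2.
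\]
Then
\[
\int_0^t(a_s+e_s)\,ds=2I(X;Z_t),\qquad\int_0^te_s\,ds\le2R.
\]
Moreover, for $s\le t$, a sample $\hat X_s$ drawn from $p_{\hat X|Z_s}$ with fresh randomness is the output of a decoder of $Z_t$, and $(Z_s,\hat X_s)$ has the same distribution as $(Z_s,\hat X)$.
\end{lemma}

\begin{proof}
By orthogonality, $\E\|\Phi-\mu_s\|^2=a_s+e_s$. Since $I(X;Z_t)=I(\Phi;Z_t)$, the first identity is the I-MMSE formula. Applying the formula conditionally on $\hat X$ gives $\int_0^ta_s\,ds=2I(X;Z_t|\hat X)$. Both quantities are finite and $\hat X\leftrightarrow X\leftrightarrow Z_t$ is a Markov chain, so
\[
\tfrac12\int_0^te_s\,ds=I(X;Z_t)-I(X;Z_t|\hat X)=I(\hat X;Z_t)\le I(\hat X;X)\le R.
\]
Finally, $Z_s-\frac stZ_t=B_s-\frac stB_t$ is independent of $(X,Z_t)$. Hence $X\leftrightarrow Z_t\leftrightarrow Z_s\leftrightarrow\hat X_s$ is a Markov chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mse}]
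(a) Let $\beta=1/(1-\alpha^{-1/2})$. Take a codec of rate $R$ with output $\hat X\sim q$ and finite distortion $D$, and apply Lemma~\ref{lem:immse} with $\Phi=X$. We have
\[
\int_0^t\big((\alpha-1)e_s-a_s\big)\,ds=\alpha\int_0^te_s\,ds-2I(X;Z_t)\le0,
\]
so $(\alpha-1)e_s\le a_s$ for some $s\le t$. For this $s$,
\begin{equation}\label{eq:es}
(1+\sqrt\alpha)\,e_s\le\frac{a_s}{\sqrt\alpha-1}=(\beta-1)a_s.
\end{equation}
Let $c_s=\E\|\mu'_s-\hat X\|^2$. Orthogonality gives $D=a_s+c_s$. The output $\hat X_s$ has distribution $q$ and is conditionally independent of $X$ given $Z_s$. Since $1/\beta+1/\sqrt\alpha=1$, we have $\|u+v\|^2\le\sqrt\alpha\|u\|^2+\beta\|v\|^2$ for all vectors $u,v$. Therefore
\begin{align*}
\E\|X-\hat X_s\|^2&=\E\|X-\mu_s\|^2+\E\|\mu_s-\hat X_s\|^2\\
&=a_s+e_s+\E\|(\mu_s-\mu'_s)+(\mu'_s-\hat X)\|^2\\
&\le a_s+(1+\sqrt\alpha)e_s+\beta c_s\ \le\ \beta D,
\end{align*}
where the last step is \eqref{eq:es}. Take the infimum over codecs.

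(b) Fix $\lambda>\sqrt\alpha$ and $\eta\in(0,1)$ with $(1-\eta)\lambda^2>\alpha$. Let $X=(S,V)$, where $S$ is uniform on the standard basis of $\R^M$ and $V\sim\mathcal N(0,\frac{\lambda^2-1}{M}I_M)$ is independent of $S$. Let $R=\ln M$, and let $q$ be the distribution of $(\lambda S,0)$. If $(\lambda\hat S,0)\sim q$ is any reconstruction, its distortion is
\begin{equation}\label{eq:simplex}
2\lambda^2-2\lambda\Pr(\hat S=S).
\end{equation}
Choosing $\hat S=S$ gives $D(R,q)\le2\lambda^2-2\lambda$.

Put $t_1=2(1-\eta)\ln M$, and let $P_M$ be the largest probability of guessing $S$ from $Z_{t_1}$. The best guess is the largest coordinate of $\sqrt{t_1}S+N$, with $N$ standard Gaussian. The maximum of $M-1$ independent standard Gaussians is $(1+o(1))\sqrt{2\ln M}$ in probability, so $P_M\to0$ as $M\to\infty$. If $\pi$ is the posterior of $S$, its MMSE is $1-\E\sum_i\pi_i^2\ge1-P_M$. The MMSE of $V$ is $(\lambda^2-1)/(1+t_1(\lambda^2-1)/M)$, which tends to $\lambda^2-1$. The MMSE is nonincreasing in time, so the I-MMSE formula gives
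\[
I(X;Z_{t_1})\ge\tfrac{t_1}2(\lambda^2-o(1))>\alpha R
\]
for large $M$. By continuity there is $t<t_1$ with $I(X;Z_t)=\alpha R$. As $Z_t$ is a degraded version of $Z_{t_1}$, \eqref{eq:simplex} gives $D_{Z_t}(q)\ge2\lambda^2-2\lambda P_M$. The ratio $D_{Z_t}(q)/D(R,q)$ is thus at least $1/(1-1/\lambda)-o(1)$. Let $\lambda\downarrow\sqrt\alpha$.

(c) Take integers $1\le L<K$ and put $u=\sqrt{L/K}$. Let $X=(S_1,\dots,S_K)$ consist of independent copies of the vector $S$ in (b), and let $R=L\ln M$. For a set $A$ of $L$ indices, let $q_A$ be the distribution of the vector whose $j$th block is $S_j/u$ for $j\in A$ and zero otherwise. Both $X$ and this vector have squared norm $K$. Hence $D(R,q_A)\le2K-2L/u=2K(1-u)$.

Let $Z$ have rate at most $\alpha R$, and let $P_j$ be the largest probability of guessing $S_j$ from $Z$. Fano's inequality gives $P_j\ln M\le I(S_j;Z)+\ln2$, so the average of the $P_j$ is at most $\alpha u^2+\ln2/\ln M$. If $A$ indexes the $L$ smallest $P_j$, then
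\[
D_Z(q_A)\ge2K-\frac2u\sum_{j\in A}P_j\ge2K\Big(1-\alpha u^3-\frac{u\ln2}{\ln M}\Big).
\]
Letting $M\to\infty$, the hypothesis forces $1-\alpha u^3\le\beta(1-u)$. By continuity this holds for all $u\in(0,1)$. The choice $u=3(\beta-1)/(2\beta)$ gives the stated bound.
\end{proof}

\subsection{Achievability of Universal Representations}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We first find a representation for one codec and then exchange the quantifiers.

\emph{Step 1: one codec.} Fix a codec $W$ of rate $R$. Given $X$, draw $Y_1,\dots,Y_k$ independently from $W(\cdot|X)$. Then draw $Z$ from the conditional distribution of $X$ given $Y=(Y_1,\dots,Y_k)$. The pair $(Z,Y)$ has the same distribution as $(X,Y)$. Thus $p_Z=p_X$, and given $Z$ the $Y_i$ are independent samples from $W(\cdot|Z)$. Also
\[
I(X;Z)\le I(X;Y)\le\sum_iI(X;Y_i)\le kR,
\]
where the middle inequality holds because the $Y_i$ are independent given $X$.

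Given $(X,Y,Z)$, draw $Y'_1,\dots,Y'_k$ independently from $W(\cdot|Z)$. The excess distortion is
\[
\E\,\Delta_n(X,W(Z))-\E\,\Delta_n(X,W(X))=\E\,\frac1k\sum_{i=1}^k\big(\Delta_n(X,Y'_i)-\Delta_n(X,Y_i)\big).
\]
Let $\sigma_1,\dots,\sigma_k$ be uniform signs independent of everything else. Put $(U_i,V_i)=(Y'_i,Y_i)$ if $\sigma_i=1$ and $(U_i,V_i)=(Y_i,Y'_i)$ otherwise. The $2k$ variables $Y_i,Y'_i$ are i.i.d.\ given $Z$, and so they are exchangeable. It follows that $(U,V)$ is independent of $\sigma$. The excess distortion equals
\[
\frac1n\sum_{l=1}^n\E\,\frac1k\sum_{i=1}^k\sigma_i\big(\Delta(X_l,U_{i,l})-\Delta(X_l,V_{i,l})\big).
\]
Condition on $(U,V)$. The signs remain uniform, and the inner average is at most its supremum over all possible values of $X_l$. Each of the $n$ terms is therefore at most $\rho_k$.

\emph{Step 2: all codecs.} Let $\mathcal W$ be the set of codecs of rate $R$. It is convex, because mutual information is convex in the channel. Let $G\subset L^1(p_X\otimes p_X)$ be the set of densities $g$ of pairs $(X,Z)$ that have both marginals $p_X$ and satisfy $\int g\ln g\,d(p_X\otimes p_X)\le kR$. This set is convex. It is norm closed by Fatou's lemma, and hence weakly closed. The entropy bound makes it uniformly integrable. By the Dunford--Pettis theorem it is weakly compact.

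Put $K_W(x,z)=\int\Delta_n(x,y)\,W(dy|z)$ and
\[
L(g,W)=\int K_W\,g\,d(p_X\otimes p_X)-\int K_W(x,x)\,p_X(dx).
\]
This is the excess distortion of $W$ when $(X,Z)$ has density $g$. It is affine in each argument, and it is weakly continuous in $g$ because $K_W$ is bounded. Step~1 shows that $\min_gL(g,W)\le\rho_k$ for every $W\in\mathcal W$. The minimax theorem gives one $g\in G$ with $L(g,W)\le\rho_k$ for all $W\in\mathcal W$.

Since $W(Z)$ and $W(X)$ have the same distribution, this $Z$ is $(R,\rho_k)$-universal. Thus $\cE_\Delta(k)\le\rho_k$.
\end{proof}

\subsection{Converse Results}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The definition of $\rho_{2k}$ gives an advantage only on average over signs and indices. We use a block of letters to turn it into the same exact advantage for every sign pattern and every index.

Let $K=2k$. Choose pairs $(a_i,b_i)$ indexed by $i\in\mathbb Z_K$, and letters $x(u)$ indexed by $u\in\{\pm1\}^K$, such that with $f_i(x)=\Delta(x,a_i)-\Delta(x,b_i)$,
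\[
\rho:=\frac1{K2^K}\sum_{u,i}u_if_i(x(u))\ge0.95\,\rho_K.
\]
Index the positions of a block of length $n=K2^K$ by $(\tau,l)\in\{\pm1\}^K\times\mathbb Z_K$. For $\sigma\in\{\pm1\}^K$, define a source word $x^\sigma$ by
\[
x^\sigma_{\tau,l}=x(u),\qquad\text{where }u_i=\sigma_{i-l}\,\tau_i\text{ for all }i.
\]
For $j\in\mathbb Z_K$ and $s=\pm1$, define a reconstruction word $y^{j,s}$ whose letter at $(\tau,l)$ is $b_{j+l}$ if $s\tau_{j+l}=1$ and $a_{j+l}$ otherwise.

Fix $\sigma,j,s$ and write $i=j+l$. Then $\tau_i=\sigma_ju_i$, and the distortion at position $(\tau,l)$ is
\[
\tfrac12\big(\Delta(x(u),a_i)+\Delta(x(u),b_i)\big)-\tfrac12\,s\,\sigma_j\,u_if_i(x(u)).
\]
The map $(\tau,l)\mapsto(u,i)$ is a bijection. Averaging over positions gives
\begin{equation}\label{eq:embed}
\Delta_n(x^\sigma,y^{j,s})=c-\tfrac12\rho\,s\,\sigma_j,
\end{equation}
where $c$ does not depend on $\sigma$, $j$ or $s$. As $\rho>0$, the word $x^\sigma$ determines $\sigma$, and $y^{j,1}\ne y^{j,-1}$.

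Let $X$ be the concatenation of $x^{\sigma^1},\dots,x^{\sigma^r}$, where the sign vectors $\sigma^h$ are independent and uniform. Let $q_j$ be the uniform distribution on concatenations of $y^{j,s_1},\dots,y^{j,s_r}$. The codec that chooses $s_h=\sigma^h_j$ has rate $R=r\ln2$, output distribution $q_j$ and distortion $D_0=c-\rho/2$.

Now let $I(X;Z)\le kR$. The $Kr$ signs are independent, so some $j$ satisfies $\sum_hI(\sigma^h_j;Z)\le\frac r2\ln2$. A decoder with output distribution $q_j$ produces guesses $s_h$ of the signs $\sigma^h_j$. Let $p$ be their average error probability. By Fano's inequality and concavity, the binary entropy of $p$ is at least half a bit, so $p\ge0.11$. By \eqref{eq:embed} the decoder has distortion $D_0+p\rho$. Therefore
\begin{equation}\label{eq:gap}
D_Z(q_j)\ge D_0+0.11\rho>D_0+\rho_{2k}/10,
\end{equation}
which proves (b).

Finally, adding a pair with $a_i=b_i$ shows that $k\rho_k$ is nondecreasing. Hence $\rho_{2k}\ge\rho_k/2$ and $\cE_\Delta(k)\ge\rho_k/20$.
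\end{proof}

The next lemma says that a representation that competes with all one-bit codecs must predict every difference of distortions. It is used for both Corollary~\ref{cor:learn} and Theorem~\ref{thm:blind}.

\begin{lemma}\label{lem:est}
Let $n=1$ and let $Z$ be $(\ln2,\eps)$-universal. For $a,b\in\cY$, put $f=\Delta(X,a)-\Delta(X,b)$ and $\tilde f=\E[f|Z]$. Then $\E(f-\tilde f)^2\le4\eps$.
\end{lemma}

\begin{proof}
Assume $a\ne b$ and fix $\theta\in[-1,1]$. The codec that outputs $b$ when $f>\theta$, and $a$ otherwise, has rate $\ln2$ and distortion $\E\Delta(X,a)-\E[f\one\{f>\theta\}]$. For every $\delta>0$, universality gives a decoder that outputs $b$ on an event $A$, and $a$ otherwise, with
\[
\Pr(A)=\Pr(f>\theta),\qquad\E[f\one_A]\ge\E[f\one\{f>\theta\}]-\eps-\delta.
\]
The Markov property gives $\E[f\one_A]=\E[\tilde f\one_A]$. Hence
\[
\E(\tilde f-\theta)_+\ge\E[(\tilde f-\theta)\one_A]\ge\E(f-\theta)_+-\eps-\delta.
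\]
Let $\delta\to0$ and integrate over $\theta\in[-1,1]$, using $\int_{-1}^1(w-\theta)_+\,d\theta=(w+1)^2/2$ for $|w|\le1$. We obtain $\E(f+1)^2-\E(\tilde f+1)^2\le4\eps$. The left side equals $\E(f-\tilde f)^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:learn}]
Theorem~\ref{thm:main} gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is immediate.

Assume (ii), and fix $\eps$ and its $k$. Take any $m$ pairs $(a_i,b_i)$ and any map $\sigma\mapsto x(\sigma)$ on $\{\pm1\}^m$. Let $X=x(\sigma)$ with $\sigma$ uniform, and let $Z$ be the representation given by (ii). With $f_i=\Delta(X,a_i)-\Delta(X,b_i)$, Lemma~\ref{lem:est} and Pinsker's inequality give
\[
\E[\sigma_if_i]\le2\sqrt\eps+\E\big[\sigma_i\E[f_i|Z]\big]\le2\sqrt\eps+\sqrt{2I(\sigma_i;Z)}.
\]
Average over $i$ and use $\sum_iI(\sigma_i;Z)\le k\ln2$. This yields $\rho_m\le2\sqrt\eps+\sqrt{2k\ln2/m}$. Letting $m\to\infty$ and then $\eps\to0$ proves (iii).

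To compare (iii) and (iv), let $\mathfrak R_k=\sup_{y_1,\dots,y_k}\E\sup_x\frac1k\sum_i\sigma_i\Delta(x,y_i)$. Then $\mathfrak R_k-k^{-1/2}\le\rho_k\le2\mathfrak R_k$, where the first inequality follows by taking all $b_i$ equal. If $k$ points are $\gamma$-shattered then $\mathfrak R_k\ge\gamma$, so (iii) implies (iv). Conversely, under (iv), for each $\gamma>0$ the restriction of $\mathcal F_\Delta$ to any $k$ points has a $\gamma$-cover in the maximum norm of size $\exp(O(\ln^2k))$, with a constant depending only on $\gamma$ and $\Delta$ \cite{abch}. The bound for finite classes then gives $\limsup_k\mathfrak R_k\le\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:div}]
We pad the source with letters on which realism is expensive. Take distinct letters $u,v$. Considering the pair $(u,v)$ shows that $\rho_{2k}>0$. Let $V$ equal $v$ with probability $\eta$ and $u$ otherwise, and let $V'$ be an independent copy. Put $c_0=\E\Delta(V,u)$. For small $\eta>0$,
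\[
\kappa:=\E\Delta(V,V')-c_0=\eta\big((1-\eta)\Delta(u,v)-\eta\Delta(v,u)\big)>0.
\]
Fix a rational $\lambda\in(0,1)$ with $\lambda\le(1-\lambda)\kappa$, and put $\theta=\lambda/20$.

Let $X^0$, $q_j$ and $D_0$ be the source, the output distributions and the distortion from the proof of Theorem~\ref{thm:main}(b). Form $X$ from identical repetitions of $X^0$, followed by $N$ independent copies $V_1,\dots,V_N$ of $V$. Choose the number of repetitions so that they occupy a fraction $\lambda$ of the block. This is possible for arbitrarily large $N$. Let $\bar q_j$ be the distribution of a sample from $q_j$, repeated equally often and followed by $N$ letters $u$. Define
\[
d_j(p,q)=\min\{w\in[0,1]:q=(1-w)p+w\bar q_j\},
\]
with value $\infty$ if there is no such $w$. This is convex in $q$ and vanishes exactly when $q=p$. Take $P=1$ and $D=\lambda D_0+(1-\lambda)c_0$. For every $j$, a codec of rate $R$ with output distribution $\bar q_j$ achieves $(D,P)$.

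Let $I(X;Z)\le kR$, choose $j$ so that \eqref{eq:gap} holds for $Z$ as a representation of $X^0$, and let $d=d_j$. A decoder that meets the perception constraint has output distribution $(1-w)\bar q_j+wp_X$ for some $w\in[0,1]$. By Bayes' rule it can also generate a flag that indicates the component of this mixture.

On the first part of the block, replace the output by a fresh repeated sample from $q_j$ whenever the flag indicates $p_X$. This gives a decoder for $X^0$ with output distribution $q_j$, and it changes the distortion by at most $w$. The original distortion on this part is therefore at least $D_0+\rho_{2k}/10-w$.

At the $l$th padding position the output has distribution $(1-w)\delta_u+wp_V$. If it were independent of $V_l$, its distortion would be $c_0+w\kappa$. By Pinsker's inequality the true value is smaller by at most $\sqrt{I(V_l;Z)/2}$, whose average over $l$ is at most $\sqrt{kR/(2N)}$. The total distortion is thus at least
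\[
D+\frac{\lambda\rho_{2k}}{10}+w\big((1-\lambda)\kappa-\lambda\big)-\sqrt{\frac{kR}{2N}}.
\]
For large $N$ this exceeds $D+\theta\rho_{2k}$.
\end{proof}

\subsection{Source-Independent Encoders}

\begin{proof}[Proof of Theorem~\ref{thm:blind}]
(a) Put $\Phi=n^{-1/2}(\phi(X_l))_{l\le n}$ and $\Psi(\hat x)=n^{-1/2}(\psi(\hat x_l))_{l\le n}$. Then $\|\Phi\|\le1$, $\|\Psi\|\le\gamma_\eta(\Delta)$, and $\Delta_n(X,\hat x)$ is within $\eta$ of $\langle\Phi,\Psi(\hat x)\rangle$. Up to scaling, the channel is the $Z_t$ of Lemma~\ref{lem:immse} with $t=2kR$. For every source its rate is at most $t\,\E\|\Phi\|^2/2\le kR$.

Given a codec of rate $R$, the lemma provides $s\le t$ with $e_s\le2R/t=1/k$. The decoder output $\hat X_s$ has the same distribution as $\hat X$, and
\[
\E\langle\Phi,\Psi(\hat X_s)\rangle-\E\langle\Phi,\Psi(\hat X)\rangle=\E\langle\mu_s-\mu'_s,\Psi(\hat X)\rangle\le\gamma_\eta(\Delta)\sqrt{e_s}.
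\]
The excess distortion is therefore at most $2\eta+\gamma_\eta(\Delta)/\sqrt k$.

(b) Let $Q_x$ be the distribution of $Z$ given $X=x$. The channel has capacity at most $k\ln2$. By the redundancy-capacity theorem \cite{kemp}, there is a distribution $\nu$ with $\mathrm{KL}(Q_x\|\nu)\le k\ln2$ for all $x$. Put $h_x=dQ_x/d\nu$. Since $h\ln h\ge-1/e$, we have $\int(\ln h_x)_+\,dQ_x\le k+1$. With $T=\exp((k+1)/\sqrt\eps)$, Markov's inequality gives
\begin{equation}\label{eq:trunc}
Q_x(h_x>T)\le\sqrt\eps.
\end{equation}

Fix $b\in\cY$, and for $a\in\cY$ put $f_a(x)=\Delta(x,a)-\Delta(x,b)$. The functions $g$ with values in $[-1,1]$ form a weakly compact convex subset of $L^2(\nu)$. On this set, the risk $\sum_xp(x)\int(g-f_a(x))^2\,dQ_x$ is convex and norm continuous in $g$, and hence weakly lower semicontinuous. It is affine in the source distribution $p$. By Lemma~\ref{lem:est}, its minimum over $g$ is at most $4\eps$ for every $p$. The minimax theorem gives a single $g_a$ with $\int(g_a-f_a(x))^2\,dQ_x\le4\eps$ for all $x$. In particular, $|\int g_a\,dQ_x-f_a(x)|\le2\sqrt\eps$.

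Let $\bar h_x=h_x\one\{h_x\le T\}$. In $L^2(\nu)$ we have $\|\bar h_x\|^2\le T$ and $\|g_a\|\le1$. By \eqref{eq:trunc}, $|\langle\bar h_x,g_a\rangle-f_a(x)|\le3\sqrt\eps$. The vectors
\[
\phi(x)=\frac{(\bar h_x,\Delta(x,b))}{\sqrt{T+1}},\qquad\psi(a)=\sqrt{T+1}\,(g_a,1)
\]
span a finite-dimensional subspace of $L^2(\nu)\oplus\R$. They satisfy $\|\phi(x)\|\le1$, $\|\psi(a)\|\le2\sqrt T$ and $|\Delta(x,a)-\langle\phi(x),\psi(a)\rangle|\le3\sqrt\eps$.
\end{proof}

\subsection{Successive Refinement}

We use the strong functional representation lemma \cite{leg} in the following form. Let $I(X;Z)=I<\infty$ bits. A sender who sees $X$, and who shares with the receiver randomness independent of $X$, can let the receiver generate $Z\sim p_{Z|X}$ by sending a prefix-free message of expected length at most $I+\log_2(I+1)+5$.

\begin{proof}[Proof of Corollary~\ref{cor:sr}]
For $i=0,1,2,\dots$, let $Z^{(i)}$ be the representation of Theorem~\ref{thm:main}(a) for rate $2^i$ bits. Layer $i$ is the message that conveys $Z^{(i)}$, and different layers use independent shared randomness. Given $R\ge1$, let $J=\lceil\log_2R\rceil$, so that $R\le2^J<2R$. Layers $0,\dots,J$ let the receiver generate $Z^{(J)}$, which is $(R,\rho_k)$-universal. Their expected length is at most
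\[
\sum_{i=0}^J\big(k2^i+\log_2(k2^i+1)+5\big)\le4kR+(\log_2R+2)\big(\log_2(2kR+1)+5\big).\qedhere
\]
\end{proof}

\end{document}
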